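\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bq}{\mathbf{q}}
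\newcommand{\nqc}{\widetilde{\chi}_{\mathrm q}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[Baxter's relations: exact range and Weyl group twists]
{Baxter's relations for Yangians:\\ exact range and Weyl group twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all parameters for which Zhang's three-term Baxter relation holds in category $\mathcal O$ of the Yangian of a complex simple Lie algebra. We extend this relation to a family indexed by the Weyl group and determine the exact range of each member. Along the way we prove, in all finite types, the extended TQ and QQ relations conjectured by Frenkel and Hernandez for shifted quantum groups. We also give a q-character criterion for the irreducibility of a tensor product with a real module.
\end{abstract}
\maketitle

\section*{Introduction}

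Let $\Glie$ be a finite-dimensional complex simple Lie algebra with set of Dynkin nodes $I$, and let $Y(\Glie)$ be its Yangian. H.~Zhang \cite{Z} constructed asymptotic modules $\SL(\frac{\Psi_{i,y}}{\Psi_{i,x}})$ in category $\BGG$ of $Y(\Glie)$. His main result \cite[Theorem 19]{Z} is the identity
\begin{equation}\label{equ: Zhang}
[\CM^{(i)}_{k,x}]\,[\SL(\tfrac{\Psi_{i,x}}{\Psi_{i,y}})]
=\sum_{\pm}\,[\SL(\tfrac{\Psi_{i,x\pm d_i}}{\Psi_{i,y}})]\prod_{j\sim i}[\SL(\tfrac{\Psi_{j,x\pm d_{ij}}}{\Psi_{j,x+d_{ij}-kd_i}})]
\end{equation}
in the Grothendieck ring, for generic $k\in\BC$. Here $\CM^{(i)}_{k,x}$ is an irreducible module and $j\sim i$ runs over the neighbours of $i$.

The case $\Glie=\mathfrak{sl}_3$, $i=1$ shows what to expect at special $k$. At the level of characters, \eqref{equ: Zhang} identifies $\CM^{(1)}_{k,x}$ with the parabolic Verma module of highest weight $\varpi_1+k\varpi_2$. The latter is reducible exactly for $k\in\{-2,0,1,2,\dots\}$. So the exceptional set should be bounded below, but it can contain negative values and have gaps.

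Our main result, Theorem \ref{thm: main}, improves on Zhang's theorem in two directions, for every $\Glie$.
\begin{itemize}
\item There is a three-term identity for each element $w$ of the Weyl group, with one free parameter for each neighbour of $i$. Equation \eqref{equ: Zhang} belongs to $w=1$.
\item For each $w$ we give a necessary and sufficient condition on the parameters for the identity to hold.
\end{itemize}
For $w=1$ the answer is the following (Corollary \ref{cor: table}). Let $2\kappa$ be the product of the lacing number and the dual Coxeter number, and let $\BN=\BZ_{\geq0}$. Then \eqref{equ: Zhang} \emph{holds if and only if $kd_i+\kappa\notin\SE_i$}, where $\SE_i$ is given by this table.
\begin{equation}\label{tab}
\begin{tabular}{|l|l|}
\hline
type and node & the set $\SE_i$\\ \hline
$A_1$ & $\emptyset$\\
$A_2$ & $\{-\frac12\}\cup(\frac32+\BN)$\\
$ADE$ of rank $\geq3$, $\bar i=i$ & $\BN$\\
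$ADE$ of rank $\geq3$, $\bar i\neq i$ & $\frac12\mathrm{dist}(i,\bar i)-1+\BN$\\
$BCF$, $i$ long & $2\BN\cup(2\rho-3+2\BN)$\\
$G_2$, $i$ long & $-2+\BN$\\
$CF$, $i$ short with a short neighbour & $\BN$\\
$BG$, $i$ short & $\BN\setminus\{1\}$\\ \hline
\end{tabular}
\end{equation}
Here $\alpha_{\bar i}=-w_0\alpha_i$, and $\rho$ is the distance from $i$ to the nearest short node.

\medskip

The motivation for the Weyl group comes from integrable models. Baxter's TQ relation is a difference equation, and the Q-operator is only one of its solutions. Frenkel and Hernandez realized one solution by prefundamental modules \cite{FH1}; the corresponding three-term identities are due to \cite{HL,FJMM}. In \cite{FH2} they conjectured that every $w$ gives a further solution by irreducible modules, and that these solutions satisfy an extended QQ-system. They proved this in rank two, and proved the TQ relations for simple reflections. In simply laced types the conjectured QQ-system was established by Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW}.

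We need these solutions in all types, and we obtain them in Theorems \ref{thm: Q} and \ref{thm: twist} and Corollary \ref{cor: QQ}. We claim no novelty for the extended TQ and QQ relations in simply laced types. For the other types of rank at least three we know of no earlier proof; see \cite{FH3} for a recent discussion. The closest work is that of Varagnolo and Vasserot \cite{VV1,VV2}. Using Coulomb branches and quiver Hecke algebras, they construct in all types a Lie algebra action and a crystal structure on truncated categories $\BGG$. This may well give another route to Theorem \ref{thm: Q}. We have not been able to compare our results with the preprint \cite{N} on reflection functors.

Let us comment on the method. We rely on the structure theory of shifted Yangians due to Hernandez and Zhang \cite{HZ}. The first tool is an asymptotic construction which sends roots of the GKLO polynomials \cite{GKLO} to infinity. It is an elementary substitute for the restriction functors of Kamnitzer, Webster, Weekes and Yacobi \cite{KWWY}, to whom this idea is due. As with the chamber modules of \cite{KLLPW}, the Q-variables are found in extremal truncations.

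The second tool is Theorem \ref{thm: criterion}. It decides from q-characters whether the tensor product of two irreducible modules is irreducible, provided one of them is real. Its proof combines an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO} with ratios of the Baxter polynomials of \cite{FH1,HZ}. The case of a one-dimensional factor goes back to \cite{HZ}. The quantity involved is analogous to Cao's $F$-invariant in cluster algebras \cite{Cao}.

Section \ref{sec: pre} collects the background. Section \ref{sec: asym} contains the asymptotic construction, and Section \ref{sec: twist} the Weyl group twists. The irreducibility criterion is proved in Section \ref{sec: irr} and the three-term identities in Section \ref{sec: three}. The appendix transfers the results to quantum affine algebras.

\section{Preliminaries}\label{sec: pre}

We use the conventions of \cite{Z} with $\hbar=1$. Thus $(c_{ij})$ is the Cartan matrix, $d_{ij}=\frac12(\alpha_i,\alpha_j)=\frac12d_ic_{ij}$, and the $d_i=d_{ii}$ are coprime positive integers. If $i\sim j$, then $-2d_{ij}=\max(d_i,d_j)$. Let $W$ be the Weyl group and $w_0$ its longest element. For a coweight $\mu$ put $\mu_i=\alpha_i(\mu)$.

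\subsection{$\ell$-weights}
Let $\Psi_{i,a}$ be the $I$-tuple with $u+a$ in position $i$ and $1$ elsewhere. These tuples freely generate an abelian group $\CR$ and a monoid $\CD$. The \emph{parameters} of $\Be\in\CR$ are the numbers $a$ such that some $\Psi_{i,a}^{\pm1}$ occurs in $\Be$. Degree and weight are the homomorphisms given by $\deg\Psi_{i,a}=\varpi_i^\vee$ and $\varpi(\Psi_{i,a})=\frac a{d_i}\varpi_i$. Set
\[
A_{i,a}=\prod_{j\in I}\frac{\Psi_{j,a+d_{ij}}}{\Psi_{j,a-d_{ij}}},\qquad
\Lambda_{i,a}=\Psi_{i,a}\Psi_{i,a-d_i}\prod_{j\sim i}\prod_{t=1}^{-c_{ij}}\Psi_{j,a-d_{ij}-td_i}^{-1}.
\]
Then $A_{i,a}=\Lambda_{i,a+d_i}/\Lambda_{i,a}$, $\deg\Lambda_{i,a}=\alpha_i^\vee$ and $\varpi(\Lambda_{i,a}/\Lambda_{i,0})=\frac a{d_i}\alpha_i$. Let $\CQ_-$ be the monoid generated by the $A_{i,a}^{-1}$.

The symmetric matrix $(t^{-d_{ij}}-t^{d_{ij}})$ is invertible, as its derivative at $t=1$ shows. Expand the entries of its inverse as Laurent series $\sum_c\gamma_{ij}(c)t^c$ in $t^{1/2}$, with $\gamma_{ij}(c)=0$ for $c\notin\frac12\BZ$. Define a pairing $\CR\times\CR\to\mathbb Q$, which is a homomorphism in each variable, by $\langle\Psi_{i,a},\Psi_{j,b}\rangle=\gamma_{ij}(b-a)$. Then
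\begin{equation}\label{equ: pairing}
\langle A_{i,a}^{-1},\Psi_{j,b}\rangle=\delta_{ij}\delta_{ab},\qquad
\langle\Lambda_{i,a},\Psi_{j,b}\rangle=\begin{cases}1&\text{if }i=j,\ b\in a+d_i\BN,\\0&\text{otherwise.}\end{cases}
\end{equation}
The first formula is the definition of $\gamma$. The second follows from it, since both sides vanish for $\Re(b-a)\ll0$. In particular the $A_{i,a}$ are multiplicatively independent, and so are the $\Lambda_{i,a}$.

Define endomorphisms $*$ and $T_i$ of $\CR$ by
\[
\Psi_{j,a}^*=\Psi_{j,-a}^{-1},\qquad T_i\Psi_{j,a}=\Psi_{j,a}\Lambda_{i,a+d_i}^{-\delta_{ij}}.
\]
The $T_i$ are the braid operators of \cite{FH2}, which extend those of Chari \cite{C}.

\begin{lem}\label{lem: T}
The map $T_i$ is invertible, with $T_i^{-1}=*T_i*$ and $T_i^{-1}\Psi_{i,a}=\Psi_{i,a}\Lambda_{i,a}^{-1}$. We have $\langle\Be,\Bf\rangle=\langle\Bf^*,\Be^*\rangle=\langle T_i\Be,T_i\Bf\rangle$. If $\deg\Be=0$, then $\deg T_i\Be=0$ and $\varpi(T_i\Be)=s_i\varpi(\Be)$.
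\end{lem}
\begin{proof}
The definitions give $\Lambda_{i,a}^*=\Lambda_{i,d_i-a}^{-1}$ and $T_i\Lambda_{i,a}=\Lambda_{i,a+d_i}^{-1}$, whence the first assertion. The last assertion follows from the degree and weight of $\Lambda_{i,a}$. The equality $\langle\Be,\Bf\rangle=\langle\Bf^*,\Be^*\rangle$ says $\gamma_{ij}=\gamma_{ji}$. It shows that $\langle\Psi_{j,a},\Lambda_{i,b+d_i}\rangle$ is $1$ if $j=i$ and $b\in a+d_i\BN$, and is $0$ otherwise. So $T_i$-invariance needs checking only for two generators at node $i$. There
\[
\langle T_i\Psi_{i,a},T_i\Psi_{i,b}\rangle-\langle\Psi_{i,a},\Psi_{i,b}\rangle
=\langle\Lambda_{i,a+d_i},\Psi_{i,b+d_i}\rangle-\langle\Psi_{i,a},\Lambda_{i,b+d_i}\rangle=0.\qedhere
\]
\end{proof}

\subsection{Shifted Yangians}
For a Laurent series $y(u)$ in $u^{-1}$ and $g\in\BC[u]$, let $y[g]$ be the coefficient of $u^{-1}$ in $g(u)y(u)$. The shifted Yangian $Y_\mu(\Glie)$ is generated by the coefficients of series $x_i^\pm(u)=\sum_{n\geq0}x^\pm_{i,n}u^{-n-1}$ and $\xi_i(u)=u^{\mu_i}+(\text{lower terms})$. Writing $\{\,,\}$ for the anticommutator, the relations are, for all $g,h\in\BC[u]$:
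\begin{gather}
[\xi_i(u),\xi_j(v)]=0,\qquad [x_i^+[g],x_j^-[h]]=\delta_{ij}\xi_i[gh],\label{rel: 1}\\
v[\xi_i(v),x_j^\pm[g]]-[\xi_i(v),x_j^\pm[ug]]=\pm d_{ij}\{\xi_i(v),x_j^\pm[g]\},\label{rel: 2}\\
[x_i^\pm[ug],x_j^\pm[h]]-[x_i^\pm[g],x_j^\pm[uh]]=\pm d_{ij}\{x_i^\pm[g],x_j^\pm[h]\},\label{rel: 3}\\
(\operatorname{ad}x_i^\pm[g])^{1-c_{ij}}x_j^\pm[h]=0\quad(i\neq j).\label{rel: 4}
\end{gather}
We have $Y_0(\Glie)=Y(\Glie)$. Category $\BGG_\mu$ consists of the weight modules with finite-dimensional weight spaces whose weights lie in finitely many cones $\lambda-\sum_i\BN\alpha_i$. The q-character of $V$ is $\sum_\Bh\dim(V_\Bh)\,\Bh$, where $V_\Bh$ is the joint generalized eigenspace of the $\xi_j(u)$ with eigenvalues $\Bh_j(u)$.

Let $\Bp\in\CD$ with $\deg\Bp-\mu=\sum_jm_j\alpha_j^\vee$ and $m_j\in\BN$. The equations
\begin{equation}\label{equ: GKLO}
\xi_j(u)=\frac{\Bp_j(u)}{G_j(u)G_j(u-d_j)}\prod_{l\sim j}\prod_{t=1}^{-c_{lj}}G_l(u-d_{lj}-td_l)
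\end{equation}
determine, order by order, unique series $G_j(u)=u^{m_j}+\cdots$ over the commutative algebra generated by the $\xi$'s. A module is \emph{$\Bp$-truncated} if all $G_j(u)$ act on it as polynomials.

\begin{theorem}\cite{HZ}\label{thm: HZ}
\begin{itemize}
\item[(a)] The irreducible objects of $\BGG_\mu$ are the modules $L(\Be)$ of highest $\ell$-weight $\Be\in\CR$ with $\deg\Be=\mu$. The $\ell$-weights of $L(\Be)$ lie in $\Be\CQ_-$.
\item[(b)] There are coproducts $\Delta:Y_{\mu+\mu'}(\Glie)\to Y_\mu(\Glie)\otimes Y_{\mu'}(\Glie)$ with
\begin{gather*}
\Delta\xi_j(u)\equiv\xi_j(u)\otimes\xi_j(u),\qquad
\Delta x_j^+[g]\equiv(x_j^+\otimes1+\xi_j\otimes x_j^+)[g],\\
\Delta x_j^-[g]\equiv(1\otimes x_j^-+x_j^-\otimes\xi_j)[g],
\end{gather*}
modulo terms that strictly lower the weight of the first factor and strictly raise that of the second. The q-character is multiplicative and determines the class of a module. Tensor products of irreducible modules have finite length.
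\item[(c)] Every $L(\Be)$ is $\Bp$-truncated for some $\Bp$. The module $L(\Psi_{j,a}^{-1})$ is $\Psi_{\bar j,a-\kappa}$-truncated.
\item[(d)] For given $\Bp$ and $\mu$ there are finitely many $\Bp$-truncated irreducible modules in $\BGG_\mu$. So $\Bp$-truncated modules in $\BGG_\mu$ have finite length.
\item[(e)] For $\Glie=\mathfrak{sl}_2$, every $L(\Be)$ is a tensor product of modules $L(\Psi_{1,a}^{\pm1})$ and Kirillov--Reshetikhin modules.
\end{itemize}
\end{theorem}
See \S\S2, 3, 9 of \cite{HZ} for (a), (b), (d), Theorem 8.4 there for (c), and \S6 for (e). Spectral parameters have the opposite sign in \cite{HZ}.

Let $K$ be the Grothendieck ring of the finite length modules in $\bigoplus_\mu\BGG_\mu$. We identify a class $[V]$ with its q-character. Comparing terms of highest weight shows that $K$ is an integral domain. A class is \emph{irreducible} if it equals some $[L(\Be)]$. Put $\nqc(L(\Be))=\Be^{-1}[L(\Be)]$.

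For $\Bp\in\CD$ we have $[L(\Bp)]=\Bp$. The series $\nqc(L(\Psi_{j,a}^{-1}))$ is the limit of the normalized q-characters of the Kirillov--Reshetikhin modules $L(\Psi_{j,a+nd_j}/\Psi_{j,a})$. Indeed it bounds each of them, and the limit is realized by a module \cite[\S4]{Z}. By \cite[Theorem 10]{Z}, each of its monomials other than $1$ is divisible by $A_{j,a}^{-1}$ and involves only $A_{l,b}^{-1}$ with $b\in a+\frac12\BZ$. By \cite[Theorem 17]{Z},
\begin{equation}\label{equ: asym}
[\SL(\tfrac{\Psi_{j,b}}{\Psi_{j,a}})]=\Psi_{j,b}\,[L(\Psi_{j,a}^{-1})].
\end{equation}

A \emph{configuration} is a tuple $S=(S_j)_{j\in I}$ of finite multisets in $\BC$. Put $\Lambda_S=\prod_j\prod_{a\in S_j}\Lambda_{j,a}$. The $\ell$-weights of a $\Bp$-truncated module $V$ have the form $\Bp\Lambda_S^{-1}$. On the corresponding space $V_S$ the eigenvalue of $G_j(u)$ is $\prod_{a\in S_j}(u+a)$.

Let $K^\Bp_\mu\subset K$ be spanned by the irreducible classes of degree $\mu$ all of whose $\ell$-weights have the form $\Bp\Lambda_S^{-1}$. Clearly $K^\Bp_\mu K^{\Bp'}_{\mu'}\subset K^{\Bp\Bp'}_{\mu+\mu'}$. By Theorem \ref{thm: HZ}(a), all configurations of an irreducible class in $K^\Bp_\mu$ lie in
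\begin{equation}\label{equ: Omega}
\Omega=\{\text{points of the highest configuration}\}+\BN.
\end{equation}

\begin{lem}\label{lem: local}
Let $V\in\BGG_\mu$ be $\Bp$-truncated. Let $y[g]\in\mathrm{Hom}(V_S,V_{S'})$ be the component of $x_j^-[g]$, and assume it is nonzero for some $g$. Let $R$ be the commutative local algebra generated by left and right composition with the coefficients of the $\xi_l(u)$, modulo the annihilator of $y[1]$. Mark the two actions by $\mathrm L$ and $\mathrm R$. There is $Z\in R$ such that
\[
y[g]=g(Z)y[1],\qquad (u-Z)G_j^{\mathrm L}=(u-Z+d_j)G_j^{\mathrm R},\qquad G_l^{\mathrm L}=G_l^{\mathrm R}\quad(l\neq j).
\]
If $a\in\BC$ is the number with $Z+a$ nilpotent, then $S'$ arises from $S$ by moving one point of $S_j$ from $a$ to $a+d_j$. The same holds for $x_j^+$, with $\mathrm L,\mathrm R$ exchanged and the move reversed.
\end{lem}
\begin{proof}
The coefficient of $v^{\mu_j-1}$ in \eqref{rel: 2} for $i=j$ expresses $y[ug]$ as $Zy[g]$, with $Z$ independent of $g$. Then \eqref{rel: 2} reads $(u-Z\mp d_{lj})\xi_l^{\mathrm L}(u)=(u-Z\pm d_{lj})\xi_l^{\mathrm R}(u)$. Now use $A_{j,a}=\Lambda_{j,a+d_j}/\Lambda_{j,a}$ with $-Z$ in place of $a$, and the uniqueness of the solution of \eqref{equ: GKLO} over $R$.
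\end{proof}

\subsection{Tensor products and duality}
For $N=L(\Bf)$, let $v_N$ be a highest $\ell$-weight vector. Let $\pi:N\otimes V\to V$ be the coefficient of $v_N$ with respect to the weight decomposition of $N$. By Theorem \ref{thm: HZ}(b),
\begin{equation}\label{equ: corner}
\begin{gathered}
\xi_j(u)(v\otimes v_N)=\Bf_j(u)\xi_j(u)v\otimes v_N,\qquad x_j^+[g](v\otimes v_N)=x_j^+[g]v\otimes v_N,\\
\pi\,\xi_j(u)=\Bf_j(u)\xi_j(u)\,\pi,\qquad \pi\,x_j^-[g]=x_j^-[g]\,\pi.
\end{gathered}
\end{equation}

\begin{lem}\label{lem: corner}
The module $V\otimes N$ is generated by $V\otimes v_N$. The map $\pi$ is nonzero on every nonzero weight graded subspace of $N\otimes V$ that is stable under the $x_j^+[g]$.
\end{lem}
\begin{proof}
For a weight vector $n\in N$, we have $x_j^-[g](v\otimes n)\equiv v\otimes x_j^-[g]n$ modulo tensors whose second factor has weight at least that of $n$. The first claim follows by induction. A subspace as in the second claim contains a nonzero vector killed by all $x_j^+[g]$. A component of this vector of maximal weight in $N$ is killed by all $x_j^+[g]\otimes1$, so it lies in $v_N\otimes V$.
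\end{proof}

Call $\Be,\Bf\in\CR$ \emph{disjoint} if no parameter of $\Be$ is congruent modulo $\frac12\BZ$ to a parameter of $\Bf$.

\begin{lem}\label{lem: generic}
\emph{(a)} If $\Bm\in\CQ_-$ is not divisible by $A_{j,a}^{-1}$, it has the same coefficient in $\nqc(L(\Be))$ and in $\nqc(L(\Be\Psi_{j,a}^{\pm1}))$.

\emph{(b)} If $\Be$ and $\Bf$ are disjoint, then $L(\Be)\otimes L(\Bf)$ is irreducible.
\end{lem}
\begin{proof}
(a) Each of the two modules is a subquotient of the tensor product of the other with $L(\Psi_{j,a})$ or $L(\Psi_{j,a}^{-1})$. This extra factor can contribute only the monomial $1$ to $\Bm$.

(b) Put $V=L(\Be)$ and $N=L(\Bf)$. The parameters of the $A^{-1}$ in $\nqc(V)$ are congruent to parameters of $\Be$, since $V$ is a subquotient of a product of modules $L(\Psi_{j,a}^{\pm1})$. The same holds for $N$. By (a), if $\Bm$ occurs in $\nqc(V)$ or in $\nqc(N)$, then $\Be\Bf\Bm$ has the same multiplicity in $V\otimes N$ and in $L(\Be\Bf)$. So the submodule generated by $v_V\otimes v_N$ contains $V\otimes v_N$, and it equals $V\otimes N$. For the same reason, and by \eqref{equ: corner}, its maximal submodule is killed by $\pi:V\otimes N\to N$. Hence that submodule is zero.
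\end{proof}

Given $\Be,\Bf$, we can choose $\Bg,\Bg'$ with $\deg(\Be\Bg)=\deg(\Bf\Bg')=0$, whose factors $\Psi_{j,a}^{\pm1}$ are pairwise disjoint and are disjoint from $\Be$ and $\Bf$. We call this a \emph{compensation}. By Lemma \ref{lem: generic}(b),
\begin{equation}\label{equ: comp}
[L(\Be)][L(\Bf)]=\sum_\Bh n_\Bh[L(\Bh)]\ \Longrightarrow\ [L(\Be\Bg)][L(\Bf\Bg')]=\sum_\Bh n_\Bh[L(\Bh\Bg\Bg')].
\end{equation}
The next result is a Yangian form of the duality of \cite{HL,P}.

\begin{prop}\label{prop: dual}
The map $[L(\Be)]\mapsto[L(\Be^*)]$ extends to a ring involution $X\mapsto X^\vee$ of $K$.
\end{prop}
\begin{proof}
The substitutions
\begin{equation}\label{equ: omega}
x_j^+(u)\mapsto x_j^-(-u),\quad x_j^-(u)\mapsto(-1)^{\mu_j}x_j^+(-u),\quad \xi_j(u)\mapsto(-1)^{\mu_j}\xi_j(-u)
\end{equation}
define an automorphism $\omega$ of $Y_\mu(\Glie)$. For $\mu=0$ it reverses the coproduct. This is checked on $\Glie$, where $\omega$ is the Chevalley involution, and on Drinfeld's formula
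\[
\Delta\xi_{j,1}=\xi_{j,1}\otimes1+1\otimes\xi_{j,1}+\xi_{j,0}\otimes\xi_{j,0}-\sum_{\gamma>0}(\alpha_j,\gamma)\,x_\gamma^-\otimes x_\gamma^+,\qquad \xi_{j,n}:=\xi_j[u^n].
\]
Let $V^\vee$ be the graded dual of $V\in\BGG_0$, with the action twisted by $\omega$. This is an exact contravariant functor which preserves irreducibility, and $(V\otimes N)^\vee=V^\vee\otimes N^\vee$. By Theorem \ref{thm: HZ}(b), the antipode of $\xi_j(u)$ acts on the highest vector of $L(\Be)$ by $\Be_j(u)^{-1}$. So $L(\Be)^\vee\cong L(\Be^*)$. Hence the structure constants of $K$ are $*$-invariant in degree zero. By \eqref{equ: comp} they are $*$-invariant in all degrees.
\end{proof}

\section{Asymptotic representations}\label{sec: asym}

Throughout this section $i\in I$ is fixed.

\subsection{Restriction to one node}
For $b\in\BC$ and $b'=b+ld_i$ with $l\in\BZ_{\geq1}$, put
\[
\Sigma_b=\Psi_{i,b}\sum_{n\geq1}\Lambda_{i,b+nd_i}^{-1},\qquad
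\Sigma_{b,b'}=\Psi_{i,b'}\Sigma_b-\Psi_{i,b}\Sigma_{b'}=\Psi_{i,b}\Psi_{i,b'}\sum_{n=1}^{l}\Lambda_{i,b+nd_i}^{-1}.
\]
Their $i$-th components are the rank one q-characters of a negative prefundamental module and of an $l$-dimensional Kirillov--Reshetikhin module \cite[Example 9]{Z}. A \emph{block} is a Laurent monomial in the $\Psi_{j,a}$ with $j\neq i$, multiplied by finitely many factors of the forms $\Psi_{i,b}$, $\Sigma_b$, and $\Sigma_{b,b'}$ with $l\geq2$.

For $X\in K^\Bp_\mu$, group the terms $\Bp\Lambda_S^{-1}$ according to the value of
\[
\Bq=\Bp\prod_{j\neq i}\prod_{a\in S_j}\Lambda_{j,a}^{-1}=\Bq^\circ\prod_b\Psi_{i,b}^{N_b}.
\]
Here $\Bq^\circ$ has trivial $i$-th component, and $N_b\geq0$. We call the resulting sums $X^\Bq$ the \emph{slices} of $X$.

\begin{lem}\label{lem: blocks}
Let $X\in K^\Bp_\mu$ be irreducible. Each slice $X^\Bq$ is a finite sum of blocks, whose indices $b,b'$ satisfy $N_b,N_{b'}>0$. Each of these blocks is $\Bq^\circ$ times a polynomial that is homogeneous of degree $N_b$ in $(\Psi_{i,b},\Sigma_b)$ for every $b$. The slice containing the highest $\ell$-weight is a single block, called the top block, and its $i$-th component is an irreducible rank one q-character.
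\end{lem}
\begin{proof}
By Lemma \ref{lem: local}, the $\ell$-weight spaces of a slice form a module in category $\BGG$ of the rank one shifted Yangian at node $i$. An $\ell$-weight in the slice is determined by its $i$-th component. So $X^\Bq$ is a sum of blocks by Theorem \ref{thm: HZ}(e), each with finite multiplicity.

Take one of these blocks. Let $\Bq'$ be the monomial obtained by replacing $\Sigma_b$ with $\Psi_{i,b}$ and $\Sigma_{b,b'}$ with $\Psi_{i,b}\Psi_{i,b'}$. Each term of the block is $\Bq'$ times a monomial in the $\Lambda_{i,a}^{-1}$, and for each $a$ some such monomial avoids $\Lambda_{i,a}^{-1}$. Hence $\Bq'=\Bq\prod_{a\in F}\Lambda_{i,a}^{-1}$ for a finite multiset $F$. It follows that
\[
\Bq_i(u)=\Bq'_i(u)\prod_{a\in F}(u+a)(u+a-d_i),
\]
and that the Laurent monomial of the block is $\Bq^\circ\prod_{a\in F}\Sigma_{a-d_i,a}$. This proves the claims on indices and homogeneity, and leaves finitely many possible blocks.

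The top slice is generated by the highest vector under the $x_i^-[g]$, and is killed by the $x_j^+[g]$ with $j\neq i$. It is therefore irreducible in rank one.
\end{proof}

Write $X_\Bh$ for the coefficient of $\Bh$ in $X$. Fix a set of representatives of $\BC/d_i\BZ$. For a multiset $C$ of representatives and $t\in\BN$, view $C_t=C+td_i$ as a configuration supported at $i$.

\begin{defi}
For $X\in K$ and $n\in\BN$, define formal sums $E_i^{(n)}X$ and $E_i(s)X$ by
\[
(E_i^{(n)}X)_\Bh=\sum_{|C|=n}\ \lim_{t\to\infty}X_{\Bh\Lambda_{C_t}^{-1}},\qquad E_i(s)X=\sum_{n\geq 0}s^nE_i^{(n)}X.
\]
\end{defi}

\begin{lem}\label{lem: E}
These sums are well defined. On each slice, $E_i(s)$ is the substitution $\Sigma_b\mapsto\Sigma_b+s\Psi_{i,b}$, which fixes every $\Sigma_{b,b'}$. In particular $E_i(s)$ is multiplicative. If $\mu_i=-n\leq0$, then $E_i^{(n)}$ is injective on $K^\Bp_\mu$.
\end{lem}
\begin{proof}
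Consider a monomial times $\Sigma_{b_1}\cdots\Sigma_{b_m}$. For large $t$, a contribution to $\Bh\Lambda_{C_t}^{-1}$ consists of two choices. One first picks $n$ of the factors $\Sigma_{b_r}$, whose indices reduce to $C$ modulo $d_i$, to supply $\Lambda_{C_t}^{-1}$. One then picks a contribution to $\Bh$ from the product in which these factors are replaced by $\Psi_{i,b_r}$. Summing over $C$ gives the substitution. A slice of $XX'$ is a finite sum of products of slices, so $E_i(s)$ is multiplicative.

The monomials of degree $N_b$ in each $(\Psi_{i,b},\Sigma_b)$ have distinct highest terms, so they are linearly independent. Their span is the $\mathfrak{sl}_2$-module $\bigotimes_b\mathrm{Sym}^{N_b}\BC^2$, on which $E_i^{(n)}$ is the $n$-th divided power of the raising operator. This is injective on the space of weight $\mu_i=-n$.
\end{proof}

\subsection{Asymptotic construction}
\begin{theorem}\label{thm: positive}
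If $X\in K^\Bp_\mu$ is the class of a module, then $E_i^{(n)}X$ is the class of a module of finite length, and it belongs to $K^\Bp_{\mu+n\alpha_i^\vee}$.
\end{theorem}
\begin{proof}
The last assertion follows from the first and Lemma \ref{lem: E}. The definition of $E_i^{(n)}$ does not involve $\Bp$. So by Theorem \ref{thm: HZ}(c) we may assume that $X=[V]$, with $V$ irreducible and $\Bp$-truncated. Let $\Omega$ be as in \eqref{equ: Omega}. Only finitely many $C$ contribute, and we treat one at a time.

Let $\mathcal S$ be the set of configurations in $\Omega$ with $|S_j|=m_j-n\delta_{ij}$. For $S\in\mathcal S$ choose a vector space $U_S$ of dimension $\lim_t\dim V_{S+C_t}$. We shall make $U=\bigoplus_SU_S$ a $\Bp$-truncated module in which $U_S$ has $\ell$-weight $\Bp\Lambda_S^{-1}$. Up to a constant, the weight of $U_S$ is $-\sum_j\frac1{d_j}(\sum_{a\in S_j}a)\alpha_j$. So $U$ will lie in category $\BGG$, and it will have finite length by Theorem \ref{thm: HZ}(d).

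{\bf Step 1: a system of equations.} The unknowns are the matrix entries of:
\begin{itemize}
\item monic polynomials $G_j'(u)\in\mathrm{End}(U_S)[u]$ of degree $|S_j|$;
\item maps $x'^\pm_{j,r}:U_S\to\bigoplus_{S'}U_{S'}$, where $S'\in\mathcal S$ arises by moving one point of $S_j$ by $\mp d_j$.
\end{itemize}
We require that the coefficients of the $G'_j$ commute. We require that $G_j'(u)-\prod_{a\in S_j}(u+a)$ has nilpotent coefficients and no term in $u^{|S_j|-1}$; the latter makes $U$ a weight module. Finally we impose \eqref{rel: 1}--\eqref{rel: 4} on each $U_S$, with $\xi'_j$ defined from the $G'_l$ by \eqref{equ: GKLO}.

These are polynomial equations in countably many unknowns. The Nullstellensatz holds in countably many variables over $\BC$, because a field extension of $\BC$ of countable dimension is trivial. So it suffices to solve each finite subsystem.

{\bf Step 2: separating the far points.} A finite subsystem involves only the $U_S$ with $S$ in a finite set $\mathcal S_0$. Let $D$ consist of all $a$ and $a-d_j$ with $j\in I$, $a\in S_j$, $S\in\mathcal S_0$. Let $D_t$ be the set of parameters of $\phi=\Lambda_{C_t}^{-1}$. Take $t$ so large that $D\cap D_t=\emptyset$ and $\dim V_{S+C_t}=\dim U_S$ for all $S\in\mathcal S_0$.

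By Hensel's lemma, on $V_{S+C_t}$ there is a unique factorization $G_i=G_i'G_i''$ into monic polynomials over the algebra generated by the $\xi$'s, with eigenvalues $\prod_{a\in S_i}(u+a)$ and $\prod_{a\in C_t}(u+a)$. Put $G_j'=G_j$ for $j\neq i$. Consider a component of $x_j^\pm[g]$ from $V_{S+C_t}$ to $V_{S'+C_t}$, with $S,S'\in\mathcal S_0$. In Lemma \ref{lem: local} we then have $a,a+d_j\in D$. Uniqueness of the Hensel factorization over $R$ shows that this component commutes with $G_i''$.

Filter $V_{S+C_t}$ by the powers of the ideal generated by the coefficients of $G_i''(u)-\prod_{a\in C_t}(u+a)$. Identify $U_S$ with the associated graded space. The $G_j'$ and the above components descend to the $U_S$. There $G''_i$ is scalar, so $\xi_j(u)=\phi_j(u)\xi_j'(u)$. The conditions on the $G_j'$ hold, because the subleading coefficient of $G_j$ is scalar on each weight space of $V$.

{\bf Step 3: the relations.} Choose polynomials $f_j^\pm$ such that, to sufficiently high order,
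\[
f_j^+\equiv1,\quad f_j^-\equiv\phi_j^{-1}\ \text{ at the points of }-D,\qquad f_j^\pm\equiv0\ \text{ at the points of }-D_t.
\]
Put $x_j'^\pm[g]=x_j^\pm[gf_j^\pm]$. By Lemma \ref{lem: local}, on the finitely many spaces under consideration, the components of these operators that move a point of $C_t$ vanish. So the operators have the shape required in Step 1.

Relations \eqref{rel: 2}--\eqref{rel: 4} are preserved by this substitution and by multiplying $\xi_j(u)$ by a scalar series. The same holds for \eqref{rel: 1} at distinct nodes. Lastly, $[x_j'^+[g],x_j'^-[h]]$ acts on $U_S$ as the sum of the finite residues of $ghf_j^+f_j^-\phi_j\xi_j'$. The function $f_j^+f_j^-\phi_j$ is a polynomial, and it is congruent to $1$ to high order at the poles of $\xi_j'$, which lie in $-D$. So this sum is $\xi_j'[gh]$.
\end{proof}

\begin{cor}\label{cor: bounded}
The $\ell$-weight spaces of $L(\Be)$ have bounded dimension.
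\end{cor}
\begin{proof}
Let $X=[L(\Be)]\in K^\Bp_\mu$. We use induction on the number of points of its configurations; if there are none, $X=\Bp$. Given an $\ell$-weight $\Bh=\Bp\Lambda_S^{-1}$, choose $i$ and $a\in S_i$ maximizing $\Re a-\frac12d_i$. By \eqref{equ: Omega}, for all but finitely many $S$ the number $\Re a$ exceeds the real parts of the parameters of $\Bp$. In the slice of $\Bh$ at node $i$, any other $b$ with $N_b>0$ equals $c-d_{ij}-td_j$ with $j\sim i$, $c\in S_j$, $t\geq1$. Hence
\[
\Re b\leq\Re a-\hf d_i-\hf d_j-d_{ij}<\Re a.
\]
So in each block of this slice, the factor $\Lambda_{i,a}^{-1}$ of $\Bh$ can only come from a factor $\Sigma_b$. Therefore $X_\Bh\leq(E_i^{(1)}X)_{\Bh\Lambda_{i,a}}$. The right-hand side is bounded by Theorem \ref{thm: positive} and induction.
\end{proof}

\section{Weyl group twists}\label{sec: twist}

\begin{theorem}\label{thm: Q}
Let $\Bp\in\CD$, $\lambda=\deg\Bp$ and $w\in W$. The group $K^\Bp_{w\lambda}$ contains exactly one irreducible class, denoted by $Q_w(\Bp)$. Moreover:
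\begin{itemize}
\item[(a)] $Q_w(\Bp)Q_w(\Bp')=Q_w(\Bp\Bp')$.
\item[(b)] If $s_iw<w$, then the polynomial $E_i(s)Q_w(\Bp)$ has degree $-(w\lambda)_i$ and leading coefficient $Q_{s_iw}(\Bp)$.
\item[(c)] For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the map $T_w=T_{i_1}\cdots T_{i_l}$ depends only on $w$, and $Q_w(\Bp)=[L(T_w\Bp)]$. If $s_iw>w$, then the $i$-th component of $T_w\Bp$ is a polynomial. Finally $T_{w_0}\Psi_{j,a}=\Psi_{\bar j,a+\kappa}^{-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
If $s_iw<w$, then $n=-(w\lambda)_i\geq0$, and $E_i^{(n)}$ embeds $K^\Bp_{w\lambda}$ in $K^\Bp_{s_iw\lambda}$. Hence
\[
\operatorname{rank}K^\Bp_{w_0\lambda}\leq\operatorname{rank}K^\Bp_{w\lambda}\leq\operatorname{rank}K^\Bp_\lambda=1.
\]
By Theorem \ref{thm: HZ}(c), the first group contains the product of the $[L(\Psi_{\bar j,a+\kappa}^{-1})]$ over the factors $\Psi_{j,a}$ of $\Bp$. So all ranks equal one. Part (a) follows, since the highest term of the product has coefficient one.

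(b) Suppose $K^\Bp_\mu\neq0$. The same embeddings give $K^\Bp_{\mu^+}\neq0$ for the dominant conjugate $\mu^+$ of $\mu$. So $\mu^+\leq\lambda$ and $|\mu|\leq|\lambda|$. For $n'>n$ we have $|w\lambda+n'\alpha_i^\vee|>|\lambda|$, whence $E_i^{(n')}Q_w(\Bp)=0$.

In each block of $Q_w(\Bp)$, the number of factors $\Sigma_b$ exceeds the number of factors $\Psi_{i,b}$ by $n$. By Lemma \ref{lem: E} there are therefore exactly $n$ of the former and none of the latter. So $E_i^{(n)}$ replaces each $\Sigma_b$ by $\Psi_{i,b}$, and sends blocks to blocks. The image of the top block is a whole slice and has a coefficient equal to one. Thus $E_i^{(n)}Q_w(\Bp)$, which is a multiple of $Q_{s_iw}(\Bp)$, is equal to it.

(c) We claim that the top block of $Q_w(\Bp)$ has no factor $\Sigma_{b,b+ld_i}$ with $l\geq2$. Otherwise, let $\Bp'$ be obtained by adding $(l-1)d_i$ to the parameters of $\Bp$. The top block of $Q_w(\Bp)Q_w(\Bp')$ then contains the product of this factor and its translate. In rank one this product has dimension $l^2$, while the irreducible module with the same highest $\ell$-weight has dimension $2l-1$. This contradicts (a) and Lemma \ref{lem: blocks}.

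So, for $s_iw<w$, the top block has the form $\Bh\,\Sigma_{b_1}\cdots\Sigma_{b_n}$ with $\Bh_i=1$. Its image under $E_i^{(n)}$ is the monomial $\Be'=\Bh\prod_r\Psi_{i,b_r}$. This is the highest $\ell$-weight of $Q_{s_iw}(\Bp)$, since in both classes the top slice is the one minimizing $\Re\sum_{j\neq i}\sum_{a\in S_j}a$. The component $\Be'_i$ is a polynomial, and the highest $\ell$-weight of $Q_w(\Bp)$ is $T_i\Be'$. Part (c) follows by induction on the length, because $\CD$ generates $\CR$.
\end{proof}

Since $T_{w^{-1}}T_{ww_0}=T_{w_0}$, Lemma \ref{lem: T} gives
\begin{equation}\label{equ: opposite}
T_{w^{-1}}^{-1}\Psi_{j,z}^{-1}=T_{ww_0}\Psi_{\bar j,z-\kappa}=(T_w\Psi_{j,-z})^*.
\end{equation}

Let $\Theta_w:\BZ[\CR]\to\operatorname{Frac}K$ be the ring homomorphism with $\Theta_w(\Bp)=Q_w(\Bp)$ for $\Bp\in\CD$.

\begin{theorem}\label{thm: twist}
Let $V$ be a finite-dimensional irreducible $Y_\lambda(\Glie)$-module and $w\in W$. Then $\Theta_w[V]$ is an irreducible class in $K$. If $s_iw<w$, then $E_i(s)\Theta_w[V]$ has degree $-(w\lambda)_i$ and leading coefficient $\Theta_{s_iw}[V]$. If $\lambda=0$, then $\Theta_w[V]=[V]$.
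\end{theorem}
The last assertion is the extended TQ relation of \cite{FH2}.
\begin{proof}
The substitution $\Psi_{j,a}\mapsto\Psi_{\bar j,-a-\kappa}$ sends $[V]$ to $[V']$. Here $V'$ is the pullback of $V$ by \eqref{equ: omega}, a diagram automorphism and a spectral shift. Since $Q_{w_0}(\Psi_{j,a})=[L(\Psi_{\bar j,-a-\kappa})]^\vee$, Proposition \ref{prop: dual} gives $\Theta_{w_0}[V]=[V']^\vee$. This is the class of a module.

Write $\Bq[V]=\sum_r\Bq_r$ with $\Bq,\Bq_r\in\CD$. Suppose that $X=\Theta_w[V]$ is the class of a module and that $s_iw<w$. Apply $E_i(s)$ to $Q_w(\Bq)X=\sum_rQ_w(\Bq_r)$, and compare leading terms in the domain $K[s]$. By Theorem \ref{thm: Q}(b), $E_i(s)X$ has degree $n=-(w\lambda)_i$, and $E_i^{(n)}X=\Theta_{s_iw}[V]$. By Theorem \ref{thm: positive} this is again the class of a module. By Lemma \ref{lem: E} its length is at least that of $X$.

Every $w$ lies on a chain of such steps from $w_0$ to $1$, and $\Theta_1[V]=[V]$ has length one. So every $\Theta_w[V]$ is irreducible. If $\lambda=0$, then $n=0$ at each step, and $E_i^{(0)}$ is the identity.
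\end{proof}

\begin{cor}[extended QQ-system]\label{cor: QQ}
If $ws_i>w$, then for $a\in\BC$,
\[
Q_w(\Psi_{i,a})Q_{ws_i}(\Psi_{i,a-d_i})-Q_w(\Psi_{i,a-d_i})Q_{ws_i}(\Psi_{i,a})
=\prod_{j\sim i}\prod_{t=1}^{-c_{ij}}Q_w(\Psi_{j,a-d_{ij}-td_i}).
\]
\end{cor}
\begin{proof}
By Lemma \ref{lem: blocks}, $Q_{s_i}(\Psi_{i,b})=\Sigma_b$. So for $w=1$ both sides equal $\Sigma_{a-d_i,a}$. If $s_lw<w$, then $s_lw<s_lws_i<ws_i$. The difference of the two sides lies in some $K^\Bp_\mu$, with $\Bp=\Psi_{i,a}\Psi_{i,a-d_i}$. By Theorem \ref{thm: Q}(b), the injective map $E_l^{(-\mu_l)}$ sends it to the difference for $s_lw$. We conclude by induction.
\end{proof}

For the class $X$ of a module and $\Bf\in\CR$, put
\[
\nu(X,\Bf)=\sup\{\langle\Bh,\Bf\rangle\mid X_\Bh\neq0\}.
\]
Let $\star$ be the Demazure product on $W$. It is the associative product for which $s_i\star v$ is the longer of $v$ and $s_iv$.

\begin{prop}\label{prop: nu}
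For $V$ as in Theorem \ref{thm: twist}, $v,w\in W$ and $\Bp\in\CD$,
\[
\nu(\Theta_w[V],T_{vw_0}\Bp)=\nu([V],T_{(w^{-1}\star v)w_0}\Bp).
\]
\end{prop}
\begin{proof}
Let $s_iw<w$. Put $X=\Theta_w[V]$, $X'=\Theta_{s_iw}[V]$ and $\Bf=T_{(s_i\star v)w_0}\Bp$. By Theorem \ref{thm: Q}(c), $\Bf_i$ is a polynomial and $T_{vw_0}\Bp\in\{\Bf,T_i\Bf\}$. By induction on the length of $w$, it suffices to prove
\[
\nu(X,\Bf)=\nu(X',\Bf)=\nu(X,T_i\Bf).
\]
As in the proof of Theorem \ref{thm: Q}(b), $X$ is a sum of blocks $B$ without factors $\Psi_{i,b}$. The class $X'$ is the sum of the blocks $B'$ obtained by $\Sigma_b\mapsto\Psi_{i,b}$.

Let $\Bh$ be the lowest term of $B'$. By \eqref{equ: pairing}, the maximum of $\langle\,\cdot\,,\Bf\rangle$ over $B'$ is $\langle\Bh,\Bf\rangle$. The maximum over $B$ is the same, since $\langle\Lambda_{i,b+nd_i},\Bf\rangle$ is non-negative and vanishes for large $n$. Next, $(T_i\Bf)_i$ is the inverse of a polynomial, so $\langle\,\cdot\,,T_i\Bf\rangle$ is maximal over $B$ at its highest term. That term is $T_i\Bh$, because
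\[
T_i\Psi_{i,b}=\Psi_{i,b}\Lambda_{i,b+d_i}^{-1},\qquad T_i(\Psi_{i,b}\Psi_{i,b'}\Lambda_{i,b'}^{-1})=\Psi_{i,b}\Psi_{i,b'}\Lambda_{i,b+d_i}^{-1}.
\]
Finally $\langle T_i\Bh,T_i\Bf\rangle=\langle\Bh,\Bf\rangle$.
\end{proof}

\section{Irreducibility of tensor products}\label{sec: irr}

Call $L(\Bf)$ \emph{real} if all powers of its class are irreducible. By Theorem \ref{thm: Q}(a), the modules $L(T_w\Bp)$ are real. Put
\[
o(\Be,\Bf)=\nu([L(\Be)],\Bf)-\langle\Be,\Bf\rangle\geq0.
\]
By \eqref{equ: pairing}, this is the degree of $\nqc(L(\Be))$ when each $A_{j,a}^{-1}$ is given as degree the exponent of $\Psi_{j,a}$ in $\Bf$.

\begin{theorem}\label{thm: criterion}
Let $\Be,\Bf\in\CR$ with $L(\Bf)$ real. Then $L(\Be)\otimes L(\Bf)$ is irreducible if and only if $o(\Be,\Bf)=o(\Be^*,\Bf^*)=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem: generic}(b) and \eqref{equ: comp}, a compensation affects neither irreducibility nor the two numbers. It preserves reality, since the $L(\Psi_{j,a}^{\pm1})$ are real. So we may assume that $V=L(\Be)$ and $N=L(\Bf)$ are modules over the Hopf algebra $Y(\Glie)$. We shall use the following observation from \cite{KKKO}.
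\begin{itemize}
\item[($\dagger$)] If $0\neq U_1\subset M\otimes V$ and $U_2\subset V\otimes N$ are submodules with $U_1\otimes N\subset M\otimes U_2$, then $U_2=V\otimes N$.
\end{itemize}
Indeed, the contractions of $U_1$ with linear forms on $M$ span a nonzero submodule $V'\subset V$, and $V'\otimes N\subset U_2$.

{\bf Step 1: the R-matrix.} Let $V(z)$ be the pullback of $V$ by the shift $u\mapsto u+z$; the action is polynomial in $z$. By Lemma \ref{lem: generic}(b), for $z$ outside a countable set there is a unique isomorphism of irreducible modules
\[
R_{V,N}(z):V(z)\otimes N\longrightarrow N\otimes V(z),\qquad y(v_V\otimes v_N)\mapsto y(v_N\otimes v_V)\quad(y\in Y(\Glie)).
\]
This formula shows that it is rational in $z$ on each weight space. The module $V\otimes N$ has finite length, so it is generated by finitely many weight vectors. By Nakayama's lemma in each weight space, they generate $V(z)\otimes N$ over the local ring of $\BC[z]$ at $0$. Hence there is a least $d\in\BN$ such that $z^dR_{V,N}(z)$ is regular at $0$. Its value there is a nonzero morphism $\varphi:V\otimes N\to N\otimes V$. If $V\otimes N$ is irreducible, the generator $v_V\otimes v_N$ shows that $d=0$.

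{\bf Step 2: eigenvalues.} Define $P(z)\in\mathrm{End}(V)$ by $P(z)v=\pi R_{V,N}(z)(v\otimes v_N)$. By \eqref{equ: corner} it preserves the $\ell$-weight spaces. Write $\Bf_j=p_j/q_j$ with polynomials $p_j,q_j$. The vector $x_j^-[gq_j]v_N$ is killed by all $x_l^+[h]$, so it is zero. By Theorem \ref{thm: HZ}(b), $x_j^-[gq_j](v\otimes v_N)=x_j^-[gp_j]v\otimes v_N$. Thus
\[
P(z)\,x_j^-[gp_j]=x_j^-[gq_j]\,P(z)\quad\text{on }V(z).
\]
Apply Lemma \ref{lem: local} to $V(z)$ and a component $y$ from $V_\Bh$ to $V_{\Bh A_{j,a}^{-1}}$. The eigenvalue of $Z$ is $-a-z$. For generic $z$, the evaluation map $\BC[Z]y[1]\otimes V_\Bh\to V_{\Bh A_{j,a}^{-1}}$ intertwines $\Bf_j(Z)^{-1}\otimes P(z)$ with $P(z)$. The images of these maps span every $\ell$-weight space except the highest one. By induction, if $\Bm=\prod_rA_{j_r,a_r}^{-1}$, then the only eigenvalue of $P(z)$ on $V_{\Be\Bm}$ is
\[
\prod_r\Bf_{j_r}(-a_r-z)^{-1}.
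\]
Its pole order at $z=0$ is $\langle\Bm,\Bf\rangle$. Therefore $d\geq o(\Be,\Bf)$.

{\bf Step 3: $d=o(\Be,\Bf)$.} Suppose $d$ is larger. Then $\varphi_0:v\mapsto\pi\varphi(v\otimes v_N)$ is nilpotent on every $\ell$-weight space. By Corollary \ref{cor: bounded}, $\varphi_0^n=0$ for some $n$. Applying $\varphi$ successively $n$ times gives a morphism $\varphi^{(n)}:V\otimes N^{\otimes n}\to N^{\otimes n}\otimes V$. It is nonzero, by induction and ($\dagger$) with $U_1=\operatorname{im}\varphi^{(n-1)}$ and $U_2=\ker\varphi$. Since $N^{\otimes n}$ is irreducible, Lemma \ref{lem: corner} shows that $v\mapsto\pi\varphi^{(n)}(v\otimes v_N^{\otimes n})$ is nonzero. But this map is $\varphi_0^n$, a contradiction.

The transpose of $R_{N,V}(z)$ is $R_{V^\vee,N^\vee}(z)$, and $N^\vee$ is real. So the pole order of $R_{N,V}(z)$ at $0$ is $o(\Be^*,\Bf^*)$.

{\bf Step 4: conclusion.} If $V\otimes N$ is irreducible, then so is $N\otimes V$, and both pole orders vanish by Step 1.

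Conversely, suppose both vanish. Then $\varphi$ is invertible. We follow \cite{KKKO}. Since $N\otimes N$ is irreducible, $R_{N,N}(0)$ is the identity. Drinfeld's universal R-matrix $\mathscr R(z)\in Y(\Glie)^{\otimes2}[[z^{-1}]]$ intertwines the shifted coproduct with its opposite, and satisfies $(\Delta\otimes1)\mathscr R=\mathscr R_{13}\mathscr R_{23}$; see \cite{GTLW}. Hence the expansion at $z=\infty$ of
\[
(R_{V,N}(z)\otimes1)(1\otimes R_{N,N}(z)):(V\otimes N)\otimes N\longrightarrow N\otimes(V\otimes N)
\]
is a scalar multiple of the action of $\mathscr R$ followed by the flip. So this map sends $U\otimes N$ into $N\otimes U$ for every submodule $U\subset V\otimes N$. At $z=0$ we get $\varphi(U)\otimes N\subset N\otimes U$. If $U\neq0$, then ($\dagger$) gives $U=V\otimes N$.
\end{proof}

\section{Three-term identities}\label{sec: three}

For $(i,x)\in I\times\BC$ put
\[
\Bn^\pm_{i,x}=\frac{\Psi_{i,x\pm d_i}}{\Psi_{i,x}}\prod_{j\sim i}\Psi_{j,x\pm d_{ij}},\qquad\text{so that}\quad\Bn^-_{i,x}=\Bn^+_{i,x}A_{i,x}^{-1}.
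\]
The module $L(\Bn^+_{i,x})$ is two-dimensional, with class $\Bn^+_{i,x}+\Bn^-_{i,x}$; compare \cite{H,HZ}. It has a basis $v_\pm$ with $x_i^-[g]v_+=g(-x)v_-$ and $x_i^+[g]v_-=d_ig(-x)v_+$, and the other $x_j^\pm$ act by zero.

By Theorem \ref{thm: twist}, $\Theta_w[L(\Bn^+_{i,x})]$ is an irreducible class $[L(\Bn^w_{i,x})]$, and
\begin{equation}\label{equ: shifted TQ}
[L(\Bn^w_{i,x})]\,Q_w(\Psi_{i,x})=\sum_\pm Q_w(\Psi_{i,x\pm d_i})\prod_{j\sim i}Q_w(\Psi_{j,x\pm d_{ij}}).
\end{equation}
So one of the $T_w\Bn^\pm_{i,x}$ equals $\Bn^w_{i,x}$, and the other lies in $\Bn^w_{i,x}\CQ_-$. Since $T_wA_{i,x}$ has weight $w\alpha_i$,
\[
\Bn^w_{i,x}=T_w\Bn^+_{i,x}\ \text{ if }w\alpha_i>0,\qquad \Bn^w_{i,x}=T_w\Bn^-_{i,x}\ \text{ if }w\alpha_i<0.
\]

\begin{defi}
For $w\in W$, the \emph{twisted asymptotic module} is the $Y(\Glie)$-module
\[
\SL^w(\tfrac{\Psi_{j,b}}{\Psi_{j,a}})=L(T_w\Psi_{j,b})\otimes L(T_{w^{-1}}^{-1}\Psi_{j,a}^{-1}).
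\]
For a family $\mathbf z=(z_j)_{j\sim i}$ of complex numbers, define the irreducible $Y(\Glie)$-module
\[
\CM^w_{i,x,\mathbf z}=L\Big(\Bn^w_{i,x}\prod_{j\sim i}T_{w^{-1}}^{-1}\Psi_{j,z_j}^{-1}\Big).
\]
Finally, with $\hat w=w^{-1}\star w$ and $c\in\BC$, put
\[
e^w_{ij}(c)=\big\langle\, T_{w^{-1}}(\Bn^w_{i,0})\,/\,\Bn^{\hat w}_{i,0}\,,\ \Psi_{j,c}\,\big\rangle.
\]
\end{defi}

By \eqref{equ: asym}, $\SL^1$ and $\SL$ have the same class. For $z_j=x+d_{ij}-kd_i$, the module $\CM^1_{i,x,\mathbf z}$ is Zhang's $\CM^{(i)}_{k,x}$. The function $e^w_{ij}$ vanishes outside $\frac12\BZ$. The first argument in its definition is a Laurent monomial in the $\Lambda_{l,a}$, so its values can be read from \eqref{equ: pairing}.

\begin{theorem}\label{thm: main}
Let $w\in W$, $i\in I$, $x,y\in\BC$, and let $z_j\in\BC$ for $j\sim i$. The identity
\begin{equation}\label{equ: main}
[\CM^w_{i,x,\mathbf z}]\,[\SL^w(\tfrac{\Psi_{i,x}}{\Psi_{i,y}})]
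=\sum_\pm\,[\SL^w(\tfrac{\Psi_{i,x\pm d_i}}{\Psi_{i,y}})]\prod_{j\sim i}[\SL^w(\tfrac{\Psi_{j,x\pm d_{ij}}}{\Psi_{j,z_j}})]
\end{equation}
holds in the Grothendieck ring of category $\BGG$ of $Y(\Glie)$ if and only if
\[
e^w_{ij}(z_j-x)=0\quad\text{and}\quad e^{ww_0}_{\bar i\bar j}(x-z_j+2\kappa)=0\qquad\text{for all }j\sim i.
\]
In particular it holds whenever no $z_j-x$ belongs to $\frac12\BZ$.
\end{theorem}
\begin{proof}
{\bf Step 1: reduction to one neighbour.} Put $\Be=\Bn^w_{i,x}$ and $\Bf^{(j)}=T_{w^{-1}}^{-1}\Psi_{j,z_j}^{-1}$. By \eqref{equ: shifted TQ}, and since $K$ is a domain, \eqref{equ: main} is equivalent to
\begin{equation}\label{equ: product}
[\CM^w_{i,x,\mathbf z}]=[L(\Be)]\prod_{j\sim i}[L(\Bf^{(j)})].
\end{equation}
This says that the right-hand side is irreducible. By \eqref{equ: opposite} and Theorem \ref{thm: Q}, each $[L(\Bf^{(j)})]$ is the class of a real irreducible module, and so is the product of these classes.

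If the right-hand side of \eqref{equ: product} is irreducible, then so is each $[L(\Be)][L(\Bf^{(j)})]$. Theorem \ref{thm: criterion} then gives
\begin{equation}\label{equ: vanish}
o(\Be,\Bf^{(j)})=o(\Be^*,\Bf^{(j)*})=0\qquad\text{for all }j\sim i.
\end{equation}
Conversely, $o$ is non-negative and subadditive in its second argument. So \eqref{equ: vanish} implies \eqref{equ: product}, again by Theorem \ref{thm: criterion}.

{\bf Step 2: the first number.} Fix $j$, and write $\Bf=\Bf^{(j)}$ and $z=z_j$. Note that $\hat w^{-1}=\hat w$. By Proposition \ref{prop: nu}, Equation \eqref{equ: opposite} and Lemma \ref{lem: T},
\[
\nu([L(\Be)],\Bf)=\max_\pm\langle\Bn^\pm_{i,x},T_{\hat w}^{-1}\Psi_{j,z}^{-1}\rangle
=-\min_\pm\langle T_{\hat w}\Bn^\pm_{i,x},\Psi_{j,z}\rangle=-\langle\Bn^{\hat w}_{i,x},\Psi_{j,z}\rangle.
\]
The last equality holds because $\langle\,\cdot\,,\Psi_{j,z}\rangle\geq0$ on $\CQ_-$. Also $\langle\Be,\Bf\rangle=-\langle T_{w^{-1}}\Be,\Psi_{j,z}\rangle$. Hence $o(\Be,\Bf)=e^w_{ij}(z-x)$.

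{\bf Step 3: the second number.} By \eqref{equ: opposite}, $Q_w(\Psi_{l,a})^\vee=Q_{ww_0}(\Psi_{\bar l,-a-\kappa})$. Applying Proposition \ref{prop: dual} to \eqref{equ: shifted TQ} gives $\Be^*=\Bn^{ww_0}_{\bar i,-x-\kappa}$. Moreover $\Bf^*=T_w\Psi_{j,-z}$. Thus $(\Be^*,\Bf^*)$ is the pair of Step 2 with $(w,i,j,x,z)$ replaced by $(ww_0,\bar i,\bar j,-x-\kappa,\kappa-z)$. Therefore $o(\Be^*,\Bf^*)=e^{ww_0}_{\bar i\bar j}(x-z+2\kappa)$.
\end{proof}

When \eqref{equ: main} fails, the right-hand side of \eqref{equ: product} is reducible. So no other irreducible module can take the place of $\CM^w_{i,x,\mathbf z}$.

\begin{cor}\label{cor: table}
For $(i,k,x,y)\in I\times\BC^3$, Equation \eqref{equ: Zhang} holds if and only if $kd_i+\kappa$ does not belong to the set $\SE_i$ of Table \eqref{tab}.
\end{cor}
\begin{proof}
{\bf Step 1: a uniform description.} We have $e^1_{ij}=0$. Put $\Bn=\Bn^+_{i,x}$. By Step 3 above and Lemma \ref{lem: T},
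\[
e^{w_0}_{\bar i\bar j}(x-z+2\kappa)=\langle T_{w_0}(\Bn^*)/\Bn^*,\Psi_{\bar j,\kappa-z}\rangle=\langle\Psi_{\bar j,z-\kappa}\Psi_{j,z},\Bn\rangle.
\]
By Theorem \ref{thm: Q} there are finite multisets $P_{lj}$ with
\[
\Psi_{\bar j,0}\Psi_{j,\kappa}=\Psi_{\bar j,0}/T_{w_0}\Psi_{\bar j,0}=\prod_{l\in I}\prod_{a\in P_{lj}}\Lambda_{l,a}.
\]
By \eqref{equ: pairing}, $\langle\Lambda_{l,a},\Bn\rangle$ equals $1$ if $(l,a)=(i,x+d_i)$, or if $l\sim i$ and $x+d_{il}\in a+d_l\BN$. It vanishes otherwise. Taking $z=x+d_{ij}-kd_i$, we see that \eqref{equ: Zhang} fails exactly when $kd_i+\kappa\in\SE'\cup\SE''$, where
\[
\SE'=\bigcup_{j\sim i}(P_{ij}+d_{ij}-d_i),\qquad \SE''=\bigcup_{j,l\sim i}(P_{lj}+d_{ij}-d_{il}+d_l\BN).
\]

{\bf Step 2: the points $P_{lj}$.} Compute $T_{w_0}\Psi_{\bar j,0}$ along a reduced word. Each $T_m$ is applied to an $\ell$-weight with polynomial $m$-th component, and each factor $\Psi_{m,a-d_m}$ of it contributes a point $a\in P_{mj}$. Two facts follow.

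First, every point is reached from $(\bar j,d_j)$ by a chain of steps
\[
(m,a)\to(l,\,a+d_l-d_{ml}-td_m),\qquad l\sim m,\quad 1\leq t\leq-c_{ml}.
\]
A step between nodes of equal length adds $\frac12d_l$. In types $B,C,F$, a step from a long to a short node adds $0$, and a step from a short to a long node adds $1$ or $2$.

Second, the points produced along any reduced word do occur, because the word extends to one for $w_0$. All memberships below are obtained in this way, from a path in the Dynkin diagram without repetition, or from a path that goes to the nearest short node and turns back.

{\bf Step 3: the cases.} For $A_1$ both sets are empty.

\emph{Other simply laced types.} The set $P_{lj}$ lies in $1+\frac12\mathrm{dist}(\bar j,l)+\BN$ and contains the least element of this progression. Put $m=\mathrm{dist}(i,\bar i)$. For $m=0$, $m=1$, $m\geq2$ respectively we get
\[
\min\SE'=0,\ -\hf,\ \tfrac m2-1,\qquad\qquad \SE''=1+\BN,\ \tfrac32+\BN,\ \tfrac m2+\BN,
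\]
and $\SE'\subset\min\SE'+\BN$. Only the value $\frac12$ for $m=1$ remains to be decided. If $i$ has a neighbour $j\neq\bar i$, then $2\in P_{ij}$, so $\frac12\in\SE'$. Otherwise the type is $A_2$, and $P_{i\bar i}=\{1\}$.

\emph{Types $B,C,F$, with $i$ long.} Both sets consist of integers. Suppose $\rho=1$. They are bounded below by $-1$. For the short neighbour $j$ we have $1\in P_{jj}$ and $2,3\in P_{ij}$, so the union is $-1+\BN$.

Suppose $\rho\geq2$. The points $2\in P_{jj}$ and $3\in P_{ij}$ give $2\BN$, and chains through long nodes give nothing else. A chain that visits a short node reaches $i$ at a value at least $2\rho$, and reaches a neighbour of $i$ at a value at least $2\rho-1$. Both bounds are attained when $j=l$ is the neighbour nearer to the short node. This adds exactly the odd integers $\geq2\rho-3$.

\emph{Types $B,C,F$, with $i$ short.} The chains show that both sets lie in $\BN$. A short neighbour $j$ gives $1\in P_{jj}$ and $\frac32\in P_{ij}$, hence all of $\BN$.

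Otherwise the type is $B$ and $i$ has a single neighbour $j$. Applying $T_j,T_i,T_j$ gives $2,3\in P_{jj}$ and $2\in P_{ij}$, hence $\BN\setminus\{1\}$. The resulting $\ell$-weight is $\Psi_{j,3}^{-1}\Psi_{j',1}\Psi_{j',2}$, where $j'$ is the other neighbour of $j$; for $B_2$ the last two factors are absent. All later points of $P_{ij}$ are therefore at least $4$. So the value $1$ does not occur.

\emph{Type $G_2$.} Let $1$ be the long node and $2$ the short node. Direct computation gives
\begin{gather*}
P_{11}=\{3,4,5,6\},\qquad P_{21}=\{\tfrac52,\tfrac92\},\\
P_{22}=\{1,3,4,6\},\qquad P_{12}=\{\tfrac52,\tfrac72,\tfrac92,\tfrac92,\tfrac{11}2,\tfrac{13}2\}.
\end{gather*}
So $\SE_1=-2+\BN$ and $\SE_2=\BN\setminus\{1\}$.
\end{proof}

\begin{rem}
The hypothesis $k\notin\frac12\BZ$ of \cite[Theorem 19]{Z} should be read as $kd_i\notin\frac12\BZ$, which is what its proof uses. By the table, the distinction matters only at the long node of $G_2$. There $\CM^{(i)}_{1/3,x}$ is finite-dimensional, so \eqref{equ: product} visibly fails for $k=\frac13$.
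\end{rem}

\begin{example}
Let $\Glie=\mathfrak{sl}_3$, $i=1$ and $z_2=x-\frac12-k$. For $w=1$ the exceptional values are $k\in\{-2\}\cup\BN$, as in the introduction. For $w=s_2$ we find
\[
\CM^{s_2}_{1,x,\mathbf z}=L\Big(\frac{\Psi_{1,x+1}}{\Psi_{1,x-1-k}}\,\frac{\Psi_{2,x-\frac32-k}}{\Psi_{2,x+\frac12}}\Big).
\]
Both $e^{s_2}_{12}$ and $e^{s_1s_2}_{21}$ are the indicator function of $\frac32+\BN$. The first excludes $k\in-2-\BN$ and the second excludes $k\in-2+\BN$. So this twisted identity holds exactly for $k\notin\BZ$.
\end{example}

\appendix
\section{Relations for quantum affine algebras}

Let $q=e^{\pi\sqrt{-1}\hbar}$ with $\hbar\notin\mathbb Q$. As in \cite[Appendix A]{Z}, let $\Phi_{j,c}$ be the $\ell$-weight with $c-zc^{-1}$ in position $j$ and $1$ elsewhere. Let $\epsilon$ be the substitution $\Psi_{j,a}\mapsto\Phi_{j,q^a}$. Write $L_q$ for the irreducible modules in category $\BGG$ of the shifted quantum affine algebras \cite{H}. Let $\Pi\subset\BC$ be a union of cosets of $\frac12\BZ$ on which $a\mapsto q^{2a}$ is injective.

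\begin{prop}
If the parameters of $\Be\in\CR$ lie in $\Pi$, then the q-character of $L_q(\epsilon\Be)$ is $\epsilon[L(\Be)]$.
\end{prop}
\begin{proof}
For finite-dimensional $Y(\Glie)$-modules this is the theorem of Gautam and Toledano Laredo \cite[\S\S6--7]{GTL}, in the form recalled in \cite[\S2]{Z}.

The following facts are in \cite{H}. The q-character of $L_q(\Be'\Be'')$ is bounded above by the product of those of $L_q(\Be')$ and $L_q(\Be'')$. Positive prefundamental modules are one-dimensional. The normalized q-characters of negative prefundamental modules are limits of those of Kirillov--Reshetikhin modules. So Lemma \ref{lem: generic}(a) holds for $L_q$, with the same proof.

In $\Be$, replace each factor $\Psi_{j,a}$ by $\Psi_{j,a}/\Psi_{j,a-td_j}$, and each factor $\Psi_{j,a}^{-1}$ by $\Psi_{j,a+td_j}/\Psi_{j,a}$. For large $t\in\BN$ this does not change the coefficient of a given monomial in either normalized q-character. The new $\ell$-weight is that of a finite-dimensional $Y(\Glie)$-module.
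\end{proof}

Any finite set of multiplicative spectral parameters lifts to such a set $\Pi$. Changing the lifts changes the $\Phi$'s only by signs, which do not affect normalized q-characters. Hence the extended TQ relations of Theorem \ref{thm: twist} and the extended QQ-system of Corollary \ref{cor: QQ} hold for shifted quantum affine algebras of every finite type. So does Theorem \ref{thm: main}, for parameters in $\Pi$. In particular, the three-term identity of \cite[Theorem 26]{Z} for $U_q(\widehat\Glie)$ holds if and only if
\[
q^{2(kd_i+\kappa)}\notin\{q^{2c}\mid c\in\SE_i\}.
\]

\end{document}
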